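\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\nn}[1]{{|\!|\!|#1|\!|\!|}}

\title[Strong error for Stochastic Volterra Equations]{A short proof of the strong error estimate for the multifactor approximation of Stochastic Volterra Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{60H35 60H20 45D05}
\keywords{Stochastic Volterra Equation, Multifactor approximation, Strong error, Weighted norm, Euler scheme}

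\begin{document}

\begin{abstract}
In this note, we give a short proof of the main theorem of Alfonsi and Kebaier on the approximation of $d$-dimensional Stochastic Volterra Equations (SVE) with kernels of completely monotone type. First, we show that one linear inequality in an exponentially weighted norm yields existence, uniqueness, the moment bound and the $L^2$ error estimate. The assumptions are the original ones, the constant is explicit, and no resolvent, Gronwall lemma or auxiliary equation is used. Second, we observe that the Euler scheme solves exactly an SVE with step kernels, so that its strong error is controlled by the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic Volterra Equations (SVE) describe random dynamics with memory. Their study goes back to Berger and Mizel~\cite{BM} for regular kernels, and a general theory for singular kernels can be found in Zhang~\cite{Zhang}. Much of the present interest comes from rough volatility, see Gatheral et al.~\cite{GJR}. Since the solutions are not Markovian, one often follows Carmona and Coutin~\cite{CC} and Abi Jaber and El Euch~\cite{AJEE} and replaces the kernel by a finite sum of exponentials, which turns the SVE into a stochastic differential equation. Alfonsi and Kebaier~\cite{AK} have quantified the cost of this replacement: for Lipschitz coefficients, the $L^2$ error on the solution is at most a constant times the $L^2$ error on the kernels. Their estimate underlies, for example, the superpolynomial rates of Bayer and Breneis~\cite{BB}. Recently, Corneille et al.~\cite{CKP} have extended it to higher moments and H\"older norms, building on~\cite{Zhang} and assuming power-type bounds on the kernels. Bergerhausen and Pr\"omel~\cite{BP} obtain a stability estimate from H\"older's inequality and the classical Gronwall lemma. That route measures the diffusion kernels in $L^q$ for some $q>2$, and thus does not give the result of~\cite{AK}.

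In this note, we reprove the main result of Alfonsi and Kebaier, namely \cite[Theorem~3.2]{AK}, together with its companion \cite[Theorem~3.1]{AK} for general approximating kernels. The original proof takes existence and finiteness of moments from~\cite{Zhang}. It inserts a third SVE with truncated kernels between the solution and its approximation, and then establishes two error estimates and a moment bound that is uniform in the approximation. Each of these three steps relies on a resolvent of the second kind and on the generalized Gronwall lemma of Gripenberg et al.~\cite{GLS}. We replace all of this by one bound on the linear Volterra integral, given in Section~\ref{Sec_GF}. With a suitable weight, it makes the equation a contraction of ratio $1/2$. In Section~\ref{Sec_Strong}, this same ratio gives the solution, its moment bound and the error bound, in one line each. The truncation then appears only in a deterministic computation on the kernels. The proof of the main result is complete at that point. Section~\ref{Sec_Euler} is a by-product: by reading the Euler scheme as a change of kernels, we recover \cite[Theorem~4.1]{AK} and bound the discretization error, without using the moment and convergence results of Richard et al.~\cite{RTY}.

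The tools are classical. Exponential weights are due to Bielecki~\cite{Bie}, and they appear in~\cite{GLS} and in the proof of the discrete Gronwall lemma \cite[Lemma~4.1]{AK}. Weighted norms have been used for the well-posedness of SVEs, see e.g.\ Doan et al.~\cite{DHKT}, Li et al.~\cite{LHH} and, closest to our setting, Ca\~nadas and Friesen~\cite[Appendix~A]{CF}. Huong et al.~\cite{HKS} use them in a study of fractional equations that includes continuity in the fractional order. Our comparison step is the usual estimate between the fixed points of two contractions. The contribution of this note is to show that these tools alone give the estimates of~\cite{AK} at full strength, including their uniformity in the approximation.

\section{General framework and a preliminary inequality}\label{Sec_GF}

We fix $T>0$, $x_0\in\R^d$ and a $d$-dimensional Brownian motion $W$ on a filtered probability space satisfying the usual conditions. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the Frobenius norm on $\cM_d(\R)$, and $|\xi|_{L^2}=\E[|\xi|^2]^{1/2}$. All kernels are Borel measurable with values in $\cM_d(\R)$. The equation under study is
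\begin{equation}\label{SVE}
X_t=x_0+\int_0^tG_1(t-s)b(X_s)ds+\int_0^tG_2(t-s)\sigma(X_s)dW_s,\quad t\in[0,T],
\end{equation}
where $b:\R^d\to\R^d$ and $\sigma:\R^d\to\cM_d(\R)$ satisfy, for some $L>0$,
\[
|b(x)-b(y)|+\|\sigma(x)-\sigma(y)\|\le L|x-y|,\quad x,y\in\R^d.
\]
Thus, $f=(b,\sigma)$ is $L$-Lipschitz with values in the Euclidean space $\R^d\times\cM_d(\R)$.

Let $\cS$ denote the space of progressively measurable processes $Y$, with values in a given Euclidean space and identified up to modification, such that $\sup_{t\le T}|Y_t|_{L^2}<\infty$. Solutions are sought in $\cS$, to which those considered in~\cite{AK} belong. For a parameter $a\ge0$ to be chosen, we set
\[
\nn{Y}_t=\sup_{u\le t}e^{-au}|Y_u|_{L^2},\quad t\in[0,T].
\]
The space $(\cS,\nn{\cdot}_T)$ is complete. Indeed, an absolutely convergent series converges almost surely and in $L^2$ at each time, and its sum, set to $0$ where the series diverges, is progressively measurable.

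It costs nothing to let the kernels depend on two times, which will be useful in Section~\ref{Sec_Euler}. For a pair $Q=(Q_1,Q_2)$ of kernels $Q_j(u,s)$, $0\le s<u\le T$, we define the seminorm
\[
[Q]_t=\sup_{u\le t}\left\{\int_0^ue^{-a(u-s)}\|Q_1(u,s)\|ds+\Big(\int_0^ue^{-2a(u-s)}\|Q_2(u,s)\|^2ds\Big)^{1/2}\right\}.
\]
When $[Q]_T<\infty$ and $Z=(U,V)\in\cS$ takes values in $\R^d\times\cM_d(\R)$, we put\footnote{As usual, we take a progressively measurable version. A stochastic integral whose integrand depends measurably on a parameter has a jointly measurable version~\cite{SY}, and a measurable adapted process has a progressively measurable modification \cite[Proposition~1.1.12]{KS}.}
\[
(Q\star Z)_u=\int_0^uQ_1(u,s)U_sds+\int_0^uQ_2(u,s)V_sdW_s .
\]
We identify $G=(G_1,G_2)$ with the pair of kernels $G_j(u-s)$, so that~\eqref{SVE} reads $X=x_0+G\star f(X)$.

\begin{lemma}\label{lem_lin}
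For all $t\in[0,T]$, we have $\nn{Q\star Z}_t\le[Q]_t\,\nn{Z}_t$.
\end{lemma}
\begin{proof}
Let $u\le t$. Minkowski's inequality and It\^o's isometry give
\[
|(Q\star Z)_u|_{L^2}\le\int_0^u\|Q_1(u,s)\|\,|Z_s|_{L^2}\,ds+\Big(\int_0^u\|Q_2(u,s)\|^2\,|Z_s|_{L^2}^2\,ds\Big)^{1/2}.
\]
We insert $|Z_s|_{L^2}\le e^{as}\nn{Z}_t$ and multiply by $e^{-au}$.
\end{proof}

\section{Strong error analysis for a change of kernels}\label{Sec_Strong}

The next proposition contains the rest of the probabilistic argument. We set
\[
C_a=16(1+T)e^{2aT}\big(|b(x_0)|^2+\|\sigma(x_0)\|^2\big).
\]

\begin{prop}\label{prop_stab}
Suppose that $L[Q]_T\le\frac12$ and $L[\hat Q]_T\le\frac12$. Then, the equations $X=x_0+Q\star f(X)$ and $\hat X=x_0+\hat Q\star f(\hat X)$ have unique solutions in $\cS$, and for all $t\in[0,T]$,
\begin{equation}\label{stab}
\nn{X-\hat X}_t\le4|f(x_0)|\,[Q-\hat Q]_t.
\end{equation}
In particular,
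\begin{equation}\label{stab2}
\E[|X_t-\hat X_t|^2]\le C_a\sup_{u\le t}\sum_{j=1}^2\int_0^u\|Q_j(u,s)-\hat Q_j(u,s)\|^2ds.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem_lin}, the map $Y\mapsto x_0+Q\star f(Y)$ is a contraction of $(\cS,\nn{\cdot}_T)$ with ratio $1/2$. It has a unique fixed point $X$, and we get $\hat X$ in the same way. We now apply Lemma~\ref{lem_lin} to the identities
\[
X-x_0=Q\star f(X),\qquad X-\hat X=(Q-\hat Q)\star f(X)+\hat Q\star\big(f(X)-f(\hat X)\big).
\]
Since $f$ is $L$-Lipschitz, this gives
\begin{align*}
\nn{f(X)}_t&\le|f(x_0)|+L\nn{X-x_0}_t\le|f(x_0)|+\tfrac12\nn{f(X)}_t,\\
\nn{X-\hat X}_t&\le[Q-\hat Q]_t\,\nn{f(X)}_t+\tfrac12\nn{X-\hat X}_t.
\end{align*}
All these norms are finite. Hence, the first line gives $\nn{f(X)}_t\le2|f(x_0)|$, and the second one then gives~\eqref{stab}. To get~\eqref{stab2}, we bound the exponentials in $[Q-\hat Q]_t$ by~$1$ and use the Cauchy--Schwarz inequality in the form $\big(\int_0^u\varphi+(\int_0^u\psi^2)^{1/2}\big)^2\le(1+u)\int_0^u(\varphi^2+\psi^2)$.
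\end{proof}

It remains to choose the weight. Given a nonnegative function $g\in L^2(0,T)$, dominated convergence provides $a\ge0$, depending only on $g$, $L$ and $T$, such that
\begin{equation}\label{choice_a}
\int_0^Te^{-as}g(s)ds+\Big(\int_0^Te^{-2as}g(s)^2ds\Big)^{1/2}\le\frac1{2L}.
\end{equation}
Then, $L[G]_T\le\frac12$ for \emph{every} pair $G$ of convolution kernels with $\|G_1\|,\|G_2\|\le g$. The following theorem is therefore a special case of Proposition~\ref{prop_stab}.

\begin{theorem}\label{thm_general}
Let $g\in L^2(0,T)$ be such that $\|G_j\|\le g$ and $\|\hat G_j\|\le g$ on $(0,T]$ for $j\in\{1,2\}$, and let $a$ satisfy~\eqref{choice_a}. Then, the SVE~\eqref{SVE} with kernels $G$ (resp.\ $\hat G$) has a unique solution $X$ (resp.\ $\hat X$) in $\cS$, and
\[
\forall t\in[0,T],\quad\E[|X_t-\hat X_t|^2]\le C_a\int_0^t\Big[\|G_1(s)-\hat G_1(s)\|^2+\|G_2(s)-\hat G_2(s)\|^2\Big]ds.
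\]
\end{theorem}

From now on, we work in the setting of~\cite{AK}. The kernels are of completely monotone type:
\begin{equation}\label{cm}
G_j(t)=\int_{\R_+}e^{-\rho t}M_j(\rho)\lambda(d\rho),\quad t>0,\ j\in\{1,2\}.
\end{equation}
Here, $M_1,M_2:\R_+\to\cM_d(\R)$ are measurable with $\bM:=\sup_{j,\rho}\|M_j(\rho)\|<\infty$, and $\lambda$ is a positive measure such that $\bar G(t)=\int_{\R_+}e^{-\rho t}\lambda(d\rho)$ is finite for $t>0$ and square integrable on bounded intervals. The estimate \cite[Theorem~3.1]{AK} concerns approximations that satisfy
\begin{equation}\label{hyp}
\|\hat G_j(t)\|^2\le\bar C\big(1+\|G_j(t)\|^2\big),\quad t\in(0,T],\ j\in\{1,2\},
\end{equation}
for some constant $\bar C$. It follows from Theorem~\ref{thm_general} with
\begin{equation}\label{g_hyp}
g=(1\vee\bar C)^{1/2}(1+\bM\bar G).
\end{equation}

To state the main result, we introduce for $K>0$
\[
G^K_j(t)=\int_{[0,K)}e^{-\rho t}M_j(\rho)\lambda(d\rho),\qquad r(K)=\int_{[K,\infty)}\int_{[K,\infty)}\frac{\lambda(d\rho_1)\lambda(d\rho_2)}{\rho_1+\rho_2}.
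\]
We consider arbitrary kernels $\hat G^K_1,\hat G^K_2$ and write $\hat\Delta^K_j=\hat G^K_j-G^K_j$. The two assumptions of~\cite{AK} are
\begin{gather}
\forall K>0,\quad r(K)<\infty,\tag{H1}\label{H1}\\
\exists\bar\Delta\in L^2(0,T),\ \forall K>0,\ \forall j\in\{1,2\},\quad\|\hat\Delta^K_j\|\le\bar\Delta\ \text{ on }[0,T].\tag{H2}\label{H2}
\end{gather}

\begin{theorem}[{\cite[Theorem~3.2]{AK}}]\label{thm_main}
Assume~\eqref{H1} and~\eqref{H2}. For each $K>0$, the SVE~\eqref{SVE} with kernels $\hat G^K_1,\hat G^K_2$ has a unique solution $\hat X^K$ in $\cS$. Moreover, there is a constant $C$ such that for all $K>0$ and $t\in[0,T]$,
\[
\E[|X_t-\hat X^K_t|^2]\le C\left(r(K)+\int_0^t\Big[\|\hat\Delta^K_1(s)\|^2+\|\hat\Delta^K_2(s)\|^2\Big]ds\right).
\]
One can take $C=2C_a(1\vee2\bM^2)$, where $a$ satisfies~\eqref{choice_a} with $g=\bM\bar G+\bar\Delta$.
\end{theorem}
\begin{proof}
The function $g$ dominates $\|G_j\|$ and all the $\|\hat G^K_j\|$, so Theorem~\ref{thm_general} applies with the same $a$ for every $K$. Setting $R_K(s)=\int_{[K,\infty)}e^{-\rho s}\lambda(d\rho)$, we have
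\[
\|G_j(s)-\hat G^K_j(s)\|^2\le2\bM^2R_K(s)^2+2\|\hat\Delta^K_j(s)\|^2.
\]
The claim follows since $\int_0^\infty R_K(s)^2ds=r(K)$ by Tonelli's theorem.
\end{proof}

\begin{remark}
Assumption~\eqref{H1} only makes the bound finite, and~\eqref{H2} only serves to choose one weight for all~$K$. For accurate approximations, no domination is needed. Indeed, take $a$ such that $L[G]_T\le\frac14$. By the triangle inequality, Proposition~\ref{prop_stab} then applies with this $a$ to every $\hat G$ such that $\|G_1-\hat G_1\|_{L^1(0,T)}+\|G_2-\hat G_2\|_{L^2(0,T)}\le\frac1{4L}$.
\end{remark}

\section{Euler scheme as a Stochastic Volterra Equation}\label{Sec_Euler}

Let $N\ge1$, $h=T/N$, $t_k=kh$ and $\eta(t)=h\lfloor t/h\rfloor$. The Euler scheme for~\eqref{SVE} studied in~\cite{RTY,AK} is given, for $0\le k\le N$, by
\begin{equation}\label{Euler}
X^N_{t_k}=x_0+\sum_{i=0}^{k-1}\Big(G_1(t_k-t_i)b(X^N_{t_i})h+G_2(t_k-t_i)\sigma(X^N_{t_i})(W_{t_{i+1}}-W_{t_i})\Big).
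\end{equation}
We denote by $\hat X^N$ the same scheme with kernels $\hat G$. The first estimate below is \cite[Theorem~4.1]{AK}, and the second one bounds the discretization error.

\begin{theorem}\label{thm_euler}
Let $G$ be as in~\eqref{cm} and let $\hat G$ satisfy~\eqref{hyp}. Let $a$ satisfy~\eqref{choice_a} with $g$ given by~\eqref{g_hyp}. Then, for all $N\ge1$,
\begin{align}
\max_{0\le k\le N}\E[|X^N_{t_k}-\hat X^N_{t_k}|^2]&\le C_a\,h\sum_{k=1}^N\sum_{j=1}^2\|G_j(t_k)-\hat G_j(t_k)\|^2,\label{euler1}\\
\sup_{t\in[0,T]}\E[|X_t-X^N_{\eta(t)}|^2]&\le4\bM^2C_a\int_0^h\bar G(s)^2ds.\label{euler2}
\end{align}
\end{theorem}

The triangle inequality then gives the total error, uniformly in the approximating kernels.

\begin{corollary}
Under the same assumptions,
\[
\max_{0\le k\le N}\E[|X_{t_k}-\hat X^N_{t_k}|^2]\le2C_a\bigg(4\bM^2\int_0^h\bar G(s)^2ds+h\sum_{k=1}^N\sum_{j=1}^2\|G_j(t_k)-\hat G_j(t_k)\|^2\bigg).
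\]
\end{corollary}

In \cite[Corollary~4.1]{AK}, the first term is instead a power of $h$, which is taken from~\cite{RTY} under the additional assumptions of that paper. For the rough kernel $\bar G(t)=t^{H-1/2}/\Gamma(H+1/2)$ with $H\in(0,1/2)$, both are of order $h^{2H}$.

\begin{proof}[Proof of Theorem~\ref{thm_euler}]
We define the step kernels
\[
Q_j(u,s)=G_j(\eta(u)-\eta(s))\ \text{ if }s<\eta(u),\qquad Q_j(u,s)=0\ \text{ otherwise},
\]
and we define $\hat Q_j$ from $\hat G_j$ in the same way. The process $Y_t=X^N_{\eta(t)}$ belongs to $\cS$ by induction on the time steps, and~\eqref{Euler} says exactly that $Y=x_0+Q\star f(Y)$. The same holds for $\hat X^N$ and $\hat Q$.

For $s<\eta(u)$, we put $v=\eta(u)-s$ and notice that
\begin{equation}\label{window}
u-s\in[v,v+h]\quad\text{and}\quad\eta(u)-\eta(s)\in[v,v+h].
\end{equation}
Since $g$ is nonincreasing, we get $e^{-a(u-s)}\|Q_j(u,s)\|\le e^{-av}g(v)$, and likewise for $\hat Q_j$. By~\eqref{choice_a}, Proposition~\ref{prop_stab} thus applies to any two of the pairs $G$, $Q$ and $\hat Q$. For $Q$ and $\hat Q$, the estimate~\eqref{stab2} gives~\eqref{euler1}, because
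\[
\int_0^u\|Q_j(u,s)-\hat Q_j(u,s)\|^2ds=h\sum_{k:\,0<t_k\le u}\|G_j(t_k)-\hat G_j(t_k)\|^2.
\]

We now compare $G$ and $Q$. By~\eqref{cm}, we have $\|G_j(x)-G_j(y)\|\le\bM(\bar G(x)-\bar G(y))$ for $0<x\le y$. As $\bar G$ is nonnegative and nonincreasing, \eqref{window} yields for $s<\eta(u)$
\[
\|G_j(u-s)-Q_j(u,s)\|^2\le\bM^2\big(\bar G(v)-\bar G(v+h)\big)^2\le\bM^2\big(\bar G(v)^2-\bar G(v+h)^2\big).
\]
The integral of the right-hand side over $v\in(0,\eta(u))$ telescopes and is at most $\bM^2\int_0^h\bar G(v)^2dv$. On the remaining interval $\eta(u)\le s<u$, the kernel $Q_j(u,s)$ vanishes and $u-s\le h$, so the contribution of this interval obeys the same bound. Summing over $j$ in~\eqref{stab2}, we obtain~\eqref{euler2}.
\end{proof}

\end{document}
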